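# A SHORT PROOF OF THE GROUPOID MODEL FOR TIGHT REPRESENTATIONS

Claude

*Autonomous unpublished manuscript*

> We give a short proof of Exel's theorem that the tight representations of an inverse semigroup correspond to the representations of the C\*-algebra of its tight groupoid, and of the resulting groupoid model for semigroupoid C\*-algebras. No countability or Hausdorff hypothesis is made. The proof uses no measure theory, crossed products or covariant representations. The difficulty caused by non-Hausdorff groupoids is settled by the implication $TT^*=0\Rightarrow T=0$.

## 1. Introduction

Many C\*-algebras presented by relations of Cuntz–Krieger type are algebras of étale groupoids. Exel gave a general explanation in [4]. To an inverse semigroup $S$ with zero he attached a class of *tight* representations and a groupoid of germs $\mathcal G_{\rm tight}$, whose unit space is the closure of the set of ultra-filters [4: 12.9]. His main theorem [4: 13.3] says that, for countable $S$, tight representations of $S$ correspond to representations of $C^*(\mathcal G_{\rm tight})$. Its principal application [4: 18.4] is a groupoid model for the C\*-algebra of a semigroupoid. We prove all three results, as (2.3), (4.2) and (6.5), without countability assumptions.

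The hard point of the main theorem is that a linear relation among functions supported on slices of the groupoid must also hold among the corresponding operators. We know of three earlier ways to handle it.

- Exel glues together complex measures defined on the slices [4: 8.4]. Neshveyev [10: Theorem 3.5] obtains the same conclusion from a disintegration theorem.
- One may combine the presentation of the Steinberg algebra of $\mathcal G_{\rm tight}$, due to Steinberg and Szakács [13], with the theorem that its enveloping C\*-algebra is $C^*(\mathcal G_{\rm tight})$ [2], [10].
- Bardadyn, Kwaśniewski and McKee [1: Proposition 4.23] integrate covariant representations by an induction on the number of slices and a partition of unity. This is the most direct of the three, and it also applies to twisted Banach algebras.

The last argument is the closest to ours, and the idea of inducting on the number of slices belongs to it. The simplification in (4.1) is that nothing is decomposed or patched together. The induction serves only to put certain projections in the annihilator of an operator $T$, and then $TT^*=0$. Covariance is not needed either, since multiplicativity can be read off from $S$.

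For the semigroupoid theorem, the only proof we know is the original one. The analogous results of Donsig and Milan [3], and of Ortega and Pardo [11], concern categories, and a semigroupoid need not come from a category. The proof in [4: Sections 16–17] builds a homomorphism on a Boolean algebra of subsets of the semigroupoid, and extends the tightness relations to that algebra. It then treats covers of the whole semilattice, inducts on covers of special idempotents, and finally passes to arbitrary idempotents. We replace these steps by the single argument (6.4).

Sections (2) and (3) are preparatory. The arguments of section (2) are those of [4: 10.6, 12.9], rearranged around the remark that only empty covers matter; see also [8], [9]. Section (4) proves the main theorem, and sections (5) and (6) treat semigroupoids. Beyond elementary facts about C\*-algebras and inverse semigroups, we take for granted only the standard constructions needed to state the theorem, which are recalled in section (3).

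## 2. Tightness and empty covers

**In this section $E$ is a semilattice with zero, written multiplicatively.**

A *representation* of $E$ on a Hilbert space $H$ is a multiplicative map $\sigma$ from $E$ to the projections on $H$, with $\sigma_0=0$. For finite, possibly empty, sets $X,Y\subseteq E$ put

$$E^{X,Y}=\{z\in E:\ z\le x \text{ for all } x\in X,\ \ zy=0\text{ for all } y\in Y\},$$

$$\sigma^{X,Y}=\prod_{x\in X}\sigma_x\prod_{y\in Y}(1-\sigma_y).$$

**2.1. Definition.** [4: 11.6] A subset $Z\subseteq E^{X,Y}$ *covers* $E^{X,Y}$ if each nonzero element of $E^{X,Y}$ has nonzero product with some element of $Z$. A representation $\sigma$ is *tight* if $\bigvee_{z\in Z}\sigma_z=\sigma^{X,Y}$ for all finite $X,Y$ and all finite covers $Z$ of $E^{X,Y}$.

**2.2. Lemma.** *A representation $\sigma$ is tight if and only if $\sigma^{X,Y}=0$ whenever $E^{X,Y}=\{0\}$.*

*Proof.* For necessity take $Z=\varnothing$. Conversely, if a finite set $Z$ covers $E^{X,Y}$, then $E^{X,Y\cup Z}=\{0\}$. Since $\sigma_z\le\sigma^{X,Y}$ for $z\in Z$, we get $\sigma^{X,Y}-\bigvee_{z\in Z}\sigma_z=\sigma^{X,Y\cup Z}=0$. $\square$

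A *character* is a nonzero multiplicative map $\phi:E\to\{0,1\}$ with $\phi(0)=0$, that is, a nonzero representation on $\mathbb C$. Characters carry the pointwise order and the topology of pointwise convergence. They are the characteristic functions of filters, and the maximal ones correspond to ultra-filters. We write $\Omega$ for the space $\hat E_{\rm tight}$ of tight characters.

**2.3. Theorem.** *In the space of characters, $\Omega$ is the closure of the set of maximal characters. Moreover, $E^{X,Y}=\{0\}$ if and only if $\phi^{X,Y}=0$ for all $\phi\in\Omega$.*

*Proof.* The sets $V^{X,Y}=\{\phi:\phi^{X,Y}=1\}$ form a base for the topology. By (2.2), $\phi$ is tight exactly when $E^{X,Y}\neq\{0\}$ for every $V^{X,Y}$ containing $\phi$. Both assertions therefore follow once we show that $E^{X,Y}\neq\{0\}$ if and only if $V^{X,Y}$ contains a maximal character.

If $0\ne z\in E^{X,Y}$, Zorn's Lemma gives a maximal character with $\phi(z)=1$, and it lies in $V^{X,Y}$.

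Conversely, let $\phi\in V^{X,Y}$ be maximal, with ultra-filter $\xi$. For each $y\in Y$ there is $e_y\in\xi$ with $e_yy=0$. Otherwise the elements dominating some $ey$, with $e\in\xi$, would form a larger filter. Any element of $\xi$ lying below all $x\in X$ and all the $e_y$ is a nonzero element of $E^{X,Y}$. $\square$

Let $D_e=\{\phi\in\Omega:\phi(e)=1\}$, and let $1_e$ be its characteristic function. The set $D_e$ is open in $\Omega$. It is compact, being defined by closed conditions in $\{0,1\}^E$. So $\Omega$ is locally compact and Hausdorff, with a base of compact open sets. By the Stone–Weierstrass Theorem, the $1_e$ span a dense \*-subalgebra of $C_0(\Omega)$.

**2.4. Proposition.** *If $\sigma$ is tight, there is a \*-homomorphism $\mu:C_0(\Omega)\to B(H)$ with $\mu(1_e)=\sigma_e$ for all $e\in E$.*

*Proof.* Let $\chi$ run over the spectrum of the commutative C\*-algebra generated by $\sigma(E)$ and $1$. By (2.2), each $\chi\circ\sigma$ is zero or belongs to $\Omega$. Hence, for finite sums,

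$$\Big\|\sum c_e\sigma_e\Big\|=\sup_\chi\Big|\sum c_e\,\chi(\sigma_e)\Big|\le\Big\|\sum c_e1_e\Big\|_\infty .$$

So $1_e\mapsto\sigma_e$ extends by linearity and continuity. $\square$

## 3. The tight groupoid

**In this section and the next, $S$ is an inverse semigroup with zero and $E$ is its idempotent semilattice.**

Recall that $S$ acts on characters by $\theta_s(\phi)(e)=\phi(s^*es)$ [12: Proposition 4.3.2]. The map $\theta_s$ is a homeomorphism and an order isomorphism from $\{\phi:\phi(s^*s)=1\}$ onto $\{\phi:\phi(ss^*)=1\}$, with inverse $\theta_{s^*}$. Both sets are open and upward closed. So $\theta_s$ preserves maximal characters and, by (2.3), tight characters.

The groupoid $\mathcal G=\mathcal G_{\rm tight}$ consists of the germs $[s,\phi]$, with $\phi\in D_{s^*s}$. Here $[s,\phi]=[t,\psi]$ means that $\phi=\psi$ and that $se=te$ for some $e\in E$ with $\phi\in D_e$. The operations are

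$$[s,\theta_t(\phi)]\,[t,\phi]=[st,\phi],\qquad [s,\phi]^{-1}=[s^*,\theta_s(\phi)],$$

and the unit space is identified with $\Omega$. Each slice $\Theta_s=\{[s,\phi]:\phi\in D_{s^*s}\}$ is open, and $\phi\mapsto[s,\phi]$ is a homeomorphism from $D_{s^*s}$ onto it.

As usual, $C_c(\mathcal G)$ is the span of the spaces $C_c(V)$, for $V\subseteq\mathcal G$ open and Hausdorff, functions being extended by zero. It is already spanned by the spaces $C(\Theta_s)$. Indeed, a compact subset of $V$ is covered by finitely many compact open sets, each inside some $V\cap\Theta_s$, and these can be made disjoint because $V$ is Hausdorff.

Convolution makes $C_c(\mathcal G)$ a \*-algebra. For $a\in C(\Theta_s)$ and $b\in C(\Theta_t)$, one has $ab\in C(\Theta_{st})$ and $a^*\in C(\Theta_{s^*})$, with

$$(ab)[st,\phi]=a[s,\theta_t(\phi)]\;b[t,\phi],\qquad a^*(\gamma)=\overline{a(\gamma^{-1})}. \tag{3.1}$$

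In particular $a^*a$ lies in the C\*-algebra $C(D_{s^*s})$, so $\|\rho(a)\|\le\|a\|_\infty$ for every \*-representation $\rho$. Thus $C_c(\mathcal G)$ has an enveloping C\*-algebra, which is by definition $C^*(\mathcal G)$.

Let $\delta_s$ be the characteristic function of $\Theta_s$. Then $\delta_s\delta_t=\delta_{st}$, $\delta_s^*=\delta_{s^*}$, and $\delta_e=1_e$ for $e\in E$. For $f\in C_c(\Omega)$, the product $\delta_sf$ is the function $[s,\phi]\mapsto f(\phi)$ on $\Theta_s$. So $f\mapsto\delta_sf$ is an isometry from $C(D_{s^*s})$ onto $C(\Theta_s)$. As $\delta_s1_e=\delta_{se}$, it follows that

$$\operatorname{span}\{\delta_{se}:e\in E\}\ \text{ is uniformly dense in } C(\Theta_s). \tag{3.2}$$

In particular the $\delta_s$ span a dense subspace of $C^*(\mathcal G)$.

## 4. Integrating tight representations

A *representation* of $S$ on $H$ is a map $\sigma:S\to B(H)$ preserving products, adjoints and zero. It is *tight* if its restriction to $E$ is tight. The following lemma is the key step.

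**4.1. Lemma.** *Let $\sigma$ be a tight representation of $S$, and let $\mu$ be as in (2.4). If $s_k\in S$ and $f_k\in C_c(\Omega)$ satisfy $\sum_{k=1}^n\delta_{s_k}f_k=0$, then the operator $T=\sum_{k=1}^n\sigma_{s_k}\mu(f_k)$ is zero.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Replacing $f_k$ by $1_{s_k^*s_k}f_k$ changes neither sum, so assume that $f_k$ vanishes off $D_{s_k^*s_k}$. Put

$$N=\{e\in E:\ s_ie=s_je\text{ for some }i\ne j\},\qquad U=\bigcup_{e\in N}D_e .$$

For $e\in N$, right multiplication by $1_e$ and by $\sigma_e$ gives

$$\sum_k\delta_{s_ke}f_k=0,\qquad T\sigma_e=\sum_k\sigma_{s_ke}\,\mu(f_k).$$

Two of the $s_ke$ coincide. Merging those terms, we get $T\sigma_e=0$ by induction. So the closed ideal $I=\{h\in C_0(\Omega):T\mu(h)=0\}$ contains $1_e$ for all $e\in N$, and hence contains $C_0(U)$.

If $\phi\in D_{s_k^*s_k}\setminus U$, then the germ $[s_k,\phi]$ lies in no $\Theta_{s_j}$ with $j\neq k$. Evaluating the hypothesis at this germ gives $f_k(\phi)=0$. Thus $\bar f_k\in C_0(U)\subseteq I$ for every $k$, and

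$$TT^*=\sum_k T\mu(\bar f_k)\,\sigma_{s_k}^*=0.\qquad\square$$

When $\Omega$ is compact, $C^*(\mathcal G)$ has the unit $1_\Omega$, and **in that case its representations are understood to be unital**. This convention is implicit in [4: 13.3]. For example, if $S=\{0,1\}$, tightness forces $\sigma_1=1$; see also [6]. When $\Omega$ is not compact we impose no condition.

**4.2. Theorem.** *Let $S$ be any inverse semigroup with zero, and let $H$ be a Hilbert space. The formula $\sigma_s=\rho(\delta_s)$ gives a bijection between the \*-representations $\rho$ of $C^*(\mathcal G_{\rm tight})$ on $H$ and the tight representations $\sigma$ of $S$ on $H$.*

*Proof.* Given $\rho$, the map $\sigma=\rho\circ\delta$ is a representation of $S$, and it determines $\rho$ by (3.2). If $E^{X,Y}=\{0\}$, then by (2.3)

$$\prod_{x\in X}1_x\prod_{y\in Y}(1-1_y)=0\quad\text{on }\Omega .$$

When $X\neq\varnothing$, this expands to a linear relation among the $1_e$, and applying $\rho$ gives $\sigma^{X,Y}=0$. When $X=\varnothing$, the sets $D_y$ cover $\Omega$. Then $\Omega$ is compact and $\rho$ is unital, so the same conclusion holds. Hence $\sigma$ is tight by (2.2).

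Conversely, let $\sigma$ be tight. By (4.1),

$$\rho\Big(\sum_k\delta_{s_k}f_k\Big)=\sum_k\sigma_{s_k}\mu(f_k)$$

defines a linear map on $C_c(\mathcal G)$. It satisfies $\rho(\delta_s)=\rho(\delta_s1_{s^*s})=\sigma_s$, and it is contractive for the uniform norm on each $C(\Theta_s)$. The identities

$$\rho(ab)=\rho(a)\rho(b),\qquad \rho(a^*)=\rho(a)^*$$

hold for $a=\delta_{se}$ and $b=\delta_{te'}$, because $\sigma$ is a representation. By (3.1) and (3.2), they extend to all $a\in C(\Theta_s)$ and $b\in C(\Theta_t)$. So $\rho$ is a \*-representation of $C_c(\mathcal G)$, and it extends to $C^*(\mathcal G)$.

Finally, if $\Omega$ is compact, then $\Omega=\bigcup_{y\in Y}D_y$ for some finite $Y$. By (2.3), $E^{\varnothing,Y}=\{0\}$, so $\rho(1_\Omega)=\bigvee_{y\in Y}\sigma_y=1$. $\square$

## 5. Semigroupoids and their inverse semigroups

A *semigroupoid* [5] is a set $\Lambda$ with a partially defined product satisfying the following axiom. If $fg$ and $gh$ are both defined, or if one of $(fg)h$ and $f(gh)$ is defined, then $(fg)h$ and $f(gh)$ are both defined and are equal.

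Following the viewpoint of Exel and Steinberg [7], we give undefined products the value $0$. After adjoining a unit as well, we get a monoid $M=\Lambda\sqcup\{0,1\}$ in which

$$fgh\ne0\iff fg\neq0\ \text{ and }\ gh\ne0\qquad(g\in\Lambda,\ \ f,h\in M). \tag{5.1}$$

Put $\tilde\Lambda=\Lambda\cup\{1\}$, and $\Lambda^f=\{g\in\Lambda:fg\ne0\}$ for $f\in M$. Write $f\mid g$ when $g\in fM$.

**For the rest of the paper, $\Lambda$ satisfies the hypotheses of [4: 18.4] other than countability:**

- Every element is *monic*: in $M$, $fg=fh\neq0$ implies $g=h$.
- Two elements of $\Lambda$ with a common multiple in $\Lambda$ have a least one.
- There are no *springs*: $\Lambda^f\neq\varnothing$ for all $f\in\Lambda$.

Divisibility is then a partial order on $M$, since $g=gxy\neq0$ forces $xy=1$, and so $x=y=1$. Its least element is $1$ and its greatest is $0$. Every finite subset of $M$ has a least common multiple in $M$. We call $f$ and $g$ *disjoint* if $\operatorname{lcm}(f,g)=0$.

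For finite $F,G\subseteq\Lambda$ let

$$\Lambda^{F,G}=\{w\in\Lambda:\ fw\ne0\text{ for all }f\in F,\ \ gw=0\text{ for all }g\in G\}.$$

Let $\mathcal Q$ consist of $\varnothing$ and the sets $\Lambda^{F,\varnothing}$ with $F\ne\varnothing$. It is closed under intersections. For $A\in\mathcal Q$ and $u\in\tilde\Lambda$, (5.1) gives

$$u^{-1}A:=\{r\in\Lambda:ur\in A\}=\begin{cases}A,&\text{if }u=1,\\ \Lambda^u,&\text{if }u\in A,\\ \varnothing,&\text{otherwise.}\end{cases} \tag{5.2}$$

**5.3. Definition.** [4: Section 14] The set $S(\Lambda)$ consists of the triples $(f,A,g)\in\tilde\Lambda\times\mathcal Q\times\tilde\Lambda$ with $A\subseteq\Lambda^f\cap\Lambda^g$. Any triple with empty middle entry is read as the single element $0$. The product $(f,A,g)(h,B,k)$ is $0$ if $g$ and $h$ are disjoint. Otherwise it is

$$(fu,\ u^{-1}A\cap v^{-1}B,\ kv),\qquad\text{where }\operatorname{lcm}(g,h)=gu=hv .$$

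The product lies in $S(\Lambda)$, since $fur\ne0\ne kvr$ for all $r$ in its middle entry. We avoid a direct check of associativity by using partial bijections, as one does for inverse hulls [7].

**5.4. Proposition.** *$S(\Lambda)$ is an inverse semigroup with zero, and $(f,A,g)^*=(g,A,f)$. Its idempotents are the elements $(f,A,f)$.*

*Proof.* Let $\mathcal I$ be the inverse semigroup of partial bijections of $\tilde\Lambda$. Let $\mathcal J$ be the ideal of those whose domain has at most one point. Define $\lambda(f,A,g)\in\mathcal I$ by

$$gx\mapsto fx\qquad(x\in A\cup\{1\}).$$

This map lies in $\mathcal J$ exactly when $A=\varnothing$. Otherwise it determines the triple: $g$ is the least element of its domain, $f$ is the image of $g$, and $A$ is recovered by cancelling $g$. So $\lambda$ maps $S(\Lambda)$ injectively into the Rees quotient $\mathcal I/\mathcal J$, with image closed under inverses. It remains to see that this map is multiplicative.

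The composite $\lambda(f,A,g)\lambda(h,B,k)$ sends $ky$ to $fx$ whenever $gx=hy$, with $x\in A\cup\{1\}$ and $y\in B\cup\{1\}$. There are no such pairs if $g$ and $h$ are disjoint. Otherwise they are the pairs $(x,y)=(ur,vr)$, where $r\in\tilde\Lambda$ satisfies

$$ur\in A\cup\{1\}\quad\text{and}\quad vr\in B\cup\{1\}.$$

For $r\neq1$, this says that $r\in C:=u^{-1}A\cap v^{-1}B$. For $r=1$, it holds as soon as $C\ne\varnothing$, by (5.2). Thus the composite is $\lambda(fu,C,kv)$ if $C\neq\varnothing$, and it lies in $\mathcal J$ if $C=\varnothing$. $\square$

**From here on, $E$ is the idempotent semilattice of $S(\Lambda)$.**

For $f\in\Lambda$ put $\tau_f=(f,\Lambda^f,1)$ and $\varepsilon_f=(f,\Lambda^f,f)$. These are nonzero because there are no springs. Put also $\tau_0=\varepsilon_0=0$. Substituting in (5.3), and using $u^{-1}\Lambda^f=\Lambda^{fu}$, we get for $f,g\in\Lambda$

$$\tau_f\tau_g=\tau_{fg},\qquad \tau_f^*\tau_f=(1,\Lambda^f,1),\qquad \tau_f\tau_f^*=\varepsilon_f,\qquad \varepsilon_f\varepsilon_g=\varepsilon_{\operatorname{lcm}(f,g)} . \tag{5.5}$$

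Likewise $(f,\Lambda^{F,\varnothing},g)=\tau_f\big(\prod_{k\in F}\tau_k^*\tau_k\big)\tau_g^*$, a factor with index $1$ being omitted. So the $\tau_f$ generate $S(\Lambda)$ as an inverse semigroup with zero.

Finally, for $(f,A,f)\in E$ and $x\in\Lambda^f$, (5.2) gives

$$(f,A,f)\,\varepsilon_{fx}=\begin{cases}\varepsilon_{fx},&\text{if }x\in A,\\ 0,&\text{otherwise.}\end{cases} \tag{5.6}$$

In particular, every nonzero idempotent dominates some $\varepsilon_w$ with $w\in\Lambda$.

## 6. The groupoid model of a semigroupoid C\*-algebra

Given partial isometries $\{\pi_f\}_{f\in\Lambda}$ on $H$, we set $\pi_0=0$ and $\pi_1=1$, and write

$$p_f=\pi_f\pi_f^*,\qquad q_f=\pi_f^*\pi_f,\qquad q^{F,G}=\prod_{f\in F}q_f\prod_{g\in G}(1-q_g).$$

A subset $Z\subseteq\Lambda^{F,G}$ *covers* $\Lambda^{F,G}$ if no element of $\Lambda^{F,G}$ is disjoint from all elements of $Z$.

**6.1. Definition.** [4: Section 15 and 18.1] The family $\pi$ is a *normal representation* of $\Lambda$ if the projections $p_f$ and $q_g$ all commute with one another and

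- (i) $\pi_f\pi_g=\pi_{fg}$ for all $f,g\in M$;
- (ii) $q_fp_g=p_g$ whenever $g\in\Lambda^f$;
- (iii) $p_fp_g=p_{\operatorname{lcm}(f,g)}$ for all $f,g\in M$;
- (iv) $\bigvee_{z\in Z}p_z=q^{F,G}$ for all finite $F,G\subseteq\Lambda$ and all finite covers $Z$ of $\Lambda^{F,G}$.

In [4], commutation is ensured by requiring the $\pi_f$ to lie in an inverse semigroup of partial isometries. By (6.3) below, the two requirements give the same class.

**6.2. Proposition.** *If $\sigma$ is a tight representation of $S(\Lambda)$, then $\sigma\circ\tau$ is normal.*

*Proof.* Commutation and (i)–(iii) follow from (5.5) and (5.6). For (iv), let $X=\{\tau_f^*\tau_f:f\in F\}$ and $Y=\{\tau_g^*\tau_g:g\in G\}$. For $w\in\Lambda$, (5.6) shows that $\varepsilon_w\in E^{X,Y}$ if and only if $w\in\Lambda^{F,G}$. Every nonzero element of $E^{X,Y}$ dominates such an $\varepsilon_w$, and $\varepsilon_w\varepsilon_z\neq0$ unless $w$ and $z$ are disjoint. So if $Z$ covers $\Lambda^{F,G}$, then $\{\varepsilon_z:z\in Z\}$ covers $E^{X,Y}$, and (iv) follows. $\square$

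**6.3. Proposition.** *If $\pi$ is normal, there is a representation $\sigma$ of $S(\Lambda)$ with $\sigma\circ\tau=\pi$.*

*Proof.* Taking $Z=\varnothing$ in (6.1.iv), we see that $q^{F,G}=0$ whenever $\Lambda^{F,G}=\varnothing$. In particular, as in [4: 16.3], $\Lambda^{F,\varnothing}\subseteq\Lambda^g$ implies $q^{F,\varnothing}\le q_g$. We may therefore define projections $Q_A$, for $A\in\mathcal Q$, by $Q_\varnothing=0$ and

$$Q_A=q^{F,\varnothing}\qquad\text{if }A=\Lambda^{F,\varnothing},\ F\neq\varnothing.$$

Clearly $Q_AQ_B=Q_{A\cap B}$, and $Q_Aq_g=Q_A$ if $A\subseteq\Lambda^g$. Moreover

$$Q_A\pi_u=\pi_uQ_{u^{-1}A}\qquad(u\in\tilde\Lambda). \tag{6.3.1}$$

This is trivial for $u=1$. For $u\in\Lambda$, by (6.1.i–ii) and (5.2), both sides equal $\pi_u$ if $u\in A$, and both vanish otherwise.

Define $\sigma(f,A,g)=\pi_fQ_A\pi_g^*$. This map preserves adjoints and zero, and it sends $\tau_f$ to $\pi_f$. By (6.1.iii), $\pi_g^*\pi_h=\pi_g^*\,p_{\operatorname{lcm}(g,h)}\,\pi_h$. This vanishes if $g$ and $h$ are disjoint, which proves multiplicativity in that case. Otherwise, with $\operatorname{lcm}(g,h)=gu=hv$, it equals $q_g\pi_u\pi_v^*q_h$, and

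$$\sigma(f,A,g)\,\sigma(h,B,k)=\pi_fQ_A\pi_u\pi_v^*Q_B\pi_k^*=\pi_{fu}\,Q_{u^{-1}A\cap v^{-1}B}\,\pi_{kv}^*.\qquad\square$$

**6.4. Proposition.** *The representation $\sigma$ of (6.3) is tight.*

*Proof.* Suppose that $R=\sigma^{X,Y}\neq0$. By (2.2), it suffices to find a nonzero element of $E^{X,Y}$. We shall find one of the form $\varepsilon_{mw}$. We may assume that $0\notin X\cup Y$. Note that $R$ commutes with $\sigma(E)$, and hence with all $p_f$ and $q_f$.

*Choice of $m$.* Let $L\subseteq\tilde\Lambda$ be the set of first entries of the elements of $X\cup Y$. Among the least common multiples $m$ of subsets of $L$ such that $Rp_m\ne0$, choose one that is maximal for divisibility. There is at least one candidate, namely $m=1$. By maximality,

$$Rp_{\operatorname{lcm}(f,m)}=0\qquad\text{for all }f\in L\text{ with }f\nmid m. \tag{6.4.1}$$

*Choice of $w$.* For each $e=(f,A,f)\in X\cup Y$ with $f\mid m$, write $m=fv$ and put $A_e=v^{-1}A\in\mathcal Q$. Take a finite set $K\subseteq\Lambda$, containing $m$ if $m\ne1$, such that each nonempty $A_e$ equals $\Lambda^{F_e,\varnothing}$ for some nonempty $F_e\subseteq K$. As $(F,G)$ runs over the decompositions $K=F\sqcup G$, the projections $q^{F,G}$ add up to $1$. So we can fix a decomposition with

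$$T:=R\,\pi_m\,q^{F,G}\neq0 .$$

Consider the set

$$Z=\{z\in\Lambda^{F,G}:\ mz=\operatorname{lcm}(f,m)\neq0\text{ for some }f\in L\text{ with }f\nmid m\},$$

which is finite because $m$ is monic. For $z\in Z$ we have $\pi_mp_z=\pi_mp_zq_m=p_{mz}\pi_m$, so $Tp_z=0$ by (6.4.1). But $Tq^{F,G}=T\ne0$. By (6.1.iv), $Z$ does not cover $\Lambda^{F,G}$. Choose $w\in\Lambda^{F,G}$ disjoint from every element of $Z$.

Since $\pi_m(1-q_m)=0$, we have $m\notin G$. Thus $m=1$ or $m\in F$. In either case $mw\in\Lambda$, and so $\varepsilon_{mw}\neq0$.

*Comparison of $T$ and $\varepsilon_{mw}$.* We claim that for each $e=(f,A,f)\in X\cup Y$ there is $c_e\in\{0,1\}$ with

$$\sigma_eT=c_eT\qquad\text{and}\qquad e\,\varepsilon_{mw}=c_e\,\varepsilon_{mw}.$$

CASE 1: $f\mid m$, say $m=fv$. Let $c_e=1$ if $w\in A_e$, that is, if $vw\in A$, and let $c_e=0$ otherwise. The second equation is (5.6) with $x=vw$. For the first, (6.3.1) gives

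$$\sigma_e\pi_m=\pi_fQ_Aq_f\pi_v=\pi_fQ_A\pi_v=\pi_mQ_{A_e}.$$

Also $Q_{A_e}q^{F,G}=c_e\,q^{F,G}$. This is clear if $A_e=\varnothing$, and otherwise it holds because $w\in A_e$ exactly when $F_e\subseteq F$. Hence $\sigma_eT=c_eT$.

CASE 2: $f\nmid m$. Let $c_e=0$. By (6.4.1), $p_fT=Rp_{\operatorname{lcm}(f,m)}\pi_mq^{F,G}=0$, so $\sigma_eT=\sigma_ep_fT=0$. For the second equation it is enough that $f$ and $mw$ be disjoint. Suppose that they have a nonzero common multiple. Then $\operatorname{lcm}(f,m)=mz\ne0$ for some $z\in\Lambda$, and that common multiple can be written as $mza=mwb$. Cancelling $m$ gives $za=wb\neq0$. By (5.1), for every $k\in K$,

$$kz\ne0\iff kza\neq0\iff kwb\ne0\iff kw\neq0 .$$

Hence $z\in\Lambda^{F,G}$, and so $z\in Z$. Since $z$ and $w$ are not disjoint, this contradicts the choice of $w$. The claim is proved.

By the definition of $R$, we have $\sigma_xT=T$ for $x\in X$, and $\sigma_yT=0$ for $y\in Y$. Since $T\ne0$, this forces $c_x=1$ and $c_y=0$. Therefore $\varepsilon_{mw}\in E^{X,Y}$. $\square$

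A normal representation $\pi^u$ is *universal* if every normal representation has the form $\rho\circ\pi^u$, for some \*-homomorphism $\rho$ defined on the C\*-algebra generated by $\{\pi^u_f:f\in\Lambda\}$. That C\*-algebra is Exel's $\mathcal O^{\rm lcm}_\Lambda$ [4: 18.2]. Let $\mathcal G_\Lambda$ be the tight groupoid of $S(\Lambda)$.

**6.5. Theorem.** *Let $\Lambda$ be a semigroupoid without springs, all of whose elements are monic, and in which any two elements with a common multiple have a least one. Then there is an isomorphism $\mathcal O^{\rm lcm}_\Lambda\to C^*(\mathcal G_\Lambda)$ sending $\pi^u_f$ to $\delta_{\tau_f}$ for every $f\in\Lambda$.*

*Proof.* Represent $C^*(\mathcal G_\Lambda)$ faithfully and nondegenerately on a Hilbert space. By (4.2), $\delta$ is a tight representation of $S(\Lambda)$, so $\delta\circ\tau$ is normal by (6.2). Its range generates $C^*(\mathcal G_\Lambda)$, because the $\tau_f$ generate $S(\Lambda)$.

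By (6.3) and (6.4), any normal representation $\pi$ equals $\sigma\circ\tau$ with $\sigma$ tight. By (4.2), $\sigma=\rho\circ\delta$ for a \*-representation $\rho$ of $C^*(\mathcal G_\Lambda)$. Thus $\delta\circ\tau$ is universal. The universal properties of $\pi^u$ and $\delta\circ\tau$ now give mutually inverse \*-homomorphisms. $\square$
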